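\documentclass[11pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Ordinary flats in complex space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A flat determined by a finite set of points is ordinary if all but one of its points lie in a smaller flat. Geelen and Kroeker conjectured that every set of rank $k+2$ in complex projective space determines an ordinary flat of rank $k$, and they proved this with $4(k-1)$ in place of $k+2$. We show that rank $k+3$ is enough. Thus Hansen's generalisation of the Sylvester--Gallai Theorem holds over the complex numbers with a bounded loss of rank, and the best bound is determined to within one. The proof also shows that every set contains a basis that splits into four parts, none of which spans a further point of the set.
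\end{abstract}

\maketitle

\section{Introduction}

Throughout, $P$ is a finite set of points in a complex projective space. We represent points by non-zero vectors, which may be rescaled freely. A linear subspace spanned by points of $P$ is called a \emph{flat} determined by $P$. Its \emph{rank} is its dimension as a vector space, so lines have rank $2$ and the zero subspace is a flat of rank $0$. The rank of $P$ is the rank of its span. A flat of rank $k$ is \emph{ordinary} if all but one of the points of $P$ in it lie in a flat of rank $k-1$. It is \emph{elementary} if it contains exactly $k$ points of $P$.

Geelen and Kroeker~\cite{GK} proposed the following.

\begin{conjecture}[Geelen--Kroeker Conjecture]\label{GKconj}
Let $k\geq2$. If $P$ has rank at least $k+2$, then $P$ determines an ordinary flat of rank $k$.
\end{conjecture}

Here $k+2$ cannot be replaced by $k+1$. The nine inflection points of a smooth plane cubic form a set of rank $3$ in which every line has three points. Place $n$ copies of this set in independent planes. The result has rank $3n$, and each flat of rank $3n-1$ is spanned by $n-1$ whole copies and a three point line, so it is not ordinary.

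The conjecture is modelled on a theorem about real point sets. By the Sylvester--Gallai Theorem (see Melchior~\cite{Melchior}), every real set of rank $3$ determines an ordinary line. Motzkin~\cite{Motzkin51} proved an analogue in rank $4$ and conjectured the general statement, which Hansen~\cite{Hansen} proved in 1965.

\begin{theorem}[Hansen]\label{hansen}
Let $k\geq 2$. Every finite set of rank at least $k+1$ in a real projective space determines an ordinary flat of rank $k$.
\end{theorem}

Over the complex numbers, Kelly~\cite{Kelly} deduced the case $k=2$ of Conjecture~\ref{GKconj} from Hirzebruch's Inequality~\cite{Hirzebruch}. An elementary proof was later given by Elkies, Pretorius and Swanepoel~\cite{EPS}, and recent quantitative versions can be found in the work of Kroeker and Lund~\cite{KL}.

\begin{theorem}[Kelly]\label{kelly}
If $P$ has rank at least $4$, then $P$ determines an ordinary line.
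\end{theorem}

For general $k$, Barak, Dvir, Wigderson and Yehudayoff~\cite{BDWY} showed that rank of order $k^2$ forces an ordinary flat of rank $k$. Dvir, Saraf and Wigderson~\cite{DSW} lowered this to order $k$. To our knowledge the best bound so far is the following one from~\cite{GK}.

\begin{theorem}[Geelen and Kroeker]\label{GKthm}
Let $k\geq2$. If $P$ has rank at least $4(k-1)$, then $P$ determines an ordinary flat of rank $k$.
\end{theorem}

This guarantees an ordinary flat with only about a quarter of the rank of $P$. We show that the loss of rank is in fact bounded.

\begin{theorem}\label{mainthm}
Let $k\geq 2$. If $P$ has rank at least $k+3$, then $P$ determines an ordinary flat of rank $k$.
\end{theorem}

So there is a least constant $c$ such that rank $k+c$ suffices for every $k$, and $c$ is either $2$ or $3$. This falls one short of Conjecture~\ref{GKconj}: for $k\geq3$, the case of rank exactly $k+2$ remains open.

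Theorem~\ref{mainthm} is a consequence of a stronger statement about bases. It holds for sets of red and blue points, and the reader interested only in Theorem~\ref{mainthm} may colour every point red.

\begin{theorem}\label{basisthm}
Let $P$ be a set of red and blue points of rank $r$. Then the span of $P$ has a basis $x_1,\ldots,x_r$, consisting of points of $P$, with the following properties.
\begin{itemize}
\item[(a)] For each $j$ there is a set $S_j\subseteq\{j+1,\ldots,r\}$ with $|S_j|\leq3$ such that every point of $P\setminus\{x_j\}$ whose first non-zero coordinate is the $j$th also has a non-zero coordinate indexed by $S_j$.
\item[(b)] For some $h$ with $0\leq h\leq r$, the span of $x_1,\ldots,x_h$ contains no red point, and $x_{h+1},\ldots,x_r$ are all red.
\end{itemize}
\end{theorem}

Our argument loosely resembles Payne's proof of the Kleitman--Pinchasi Conjecture on bichromatic lines~\cite{Payne}. There one tries to remove points from a supposed counterexample, records the obstructions as numerical constraints, and shows that a bounded system of constraints is infeasible. Here a counterexample of any size will yield a solution to fifteen constraints in four complex unknowns.

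The constraints do not come from Melchior's or Hirzebruch's Inequality, but from an extremal choice like the one in Kelly's closest point proof of the Sylvester--Gallai Theorem (see~\cite{Coxeter}). The idea of turning such a choice into inequalities for subset sums of complex numbers is due to Elkies, Pretorius and Swanepoel~\cite{EPS}, who chose a simplex of least measure and studied the points on its edges. We make one extremal choice in each rank instead. This controls points with any number of non-zero coordinates.

\section{Preliminaries}

We first derive Theorem~\ref{mainthm} and two further consequences from Theorem~\ref{basisthm}.

\begin{proof}[Proof of Theorem~\ref{mainthm} from Theorem~\ref{basisthm}]
Since $r\geq k+3$, we can choose a set $K$ of $k-1$ indices from $\{2,\ldots,r\}\setminus S_1$. Let $G$ be the span of $\{x_i:i\in K\}$, and let $F$ be the span of $G$ and $x_1$. Every point of $F$ has zero coordinates on $S_1$. So by~(a), every point of $P\cap F$ other than $x_1$ has first coordinate zero, and therefore lies in $G$. Hence $F$ is an ordinary flat of rank $k$.
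\end{proof}

Bonnice and Edelstein~\cite{BE} used Theorem~\ref{hansen} to find elementary flats in real sets. The same induction gives part~(ii) below. For comparison, the bound proved in~\cite{GK} is $4^{k-1}$, and the bound conjectured there is $3(k-1)+1$.

\begin{corollary}\label{elemcoro}
\leavevmode
\begin{itemize}
\item[(i)] The basis in Theorem~\ref{basisthm} can be partitioned into at most four parts, each of which spans an elementary flat.
\item[(ii)] Let $k\geq2$. If $P$ has rank at least $4(k-1)$, then $P$ determines an elementary flat of rank $k$.
\end{itemize}
\end{corollary}

\begin{proof}
For (i), give the indices $r,r-1,\ldots,1$ in turn one of four labels, so that the label of $j$ differs from every label used on $S_j$. Suppose a point $y\in P$ outside the basis lies in the span of the basis points with one label. If the first non-zero coordinate of $y$ is the $j$th, then $y$ has a non-zero coordinate indexed by $S_j$. These two indices have different labels, a contradiction.

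For (ii), the case $k=2$ is Theorem~\ref{kelly}. For $k\geq3$, Theorem~\ref{mainthm} gives an ordinary flat of rank $4(k-2)+1$. Its points are one point $x$ and the points of a flat $G$ of rank $4(k-2)$. By induction, $G$ contains an elementary flat $E$ of rank $k-1$. The span of $E$ and $x$ meets $G$ in $E$, so it is elementary of rank $k$.
\end{proof}

The next statement is a complex, higher dimensional relative of Motzkin's theorem that non-collinear red and blue points in the real plane determine a monochromatic line~\cite{Motzkin67}.

\begin{corollary}\label{colourcoro}
Let $b,k\geq1$, and let $P$ be a set of red and blue points of rank at least $b+4(k-1)$. Then $P$ determines a flat of rank $b$ containing no red point, or an elementary flat of rank $k$ containing no blue point.
\end{corollary}

\begin{proof}
Take $h$ as in Theorem~\ref{basisthm}(b). If $h\geq b$, use the span of $x_1,\ldots,x_b$. Otherwise at least $4(k-1)+1$ basis points are red, so $k$ of them lie in one part of the partition in Corollary~\ref{elemcoro}(i). These $k$ points span no other point of $P$.
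\end{proof}

It remains to prove Theorem~\ref{basisthm}. The following lemma constructs the basis.

\begin{lemma}\label{reduced}
Let $P$ be a set of red and blue points of rank $r$. There are vectors $x_1,\ldots,x_r$ that represent points of $P$, form a basis of its span, and satisfy Theorem~\ref{basisthm}(b), such that the following holds for each $s$. Let $V_s$ be the span of $x_1,\ldots,x_s$. If $f$ is a linear functional on $V_s$ whose kernel is a flat, and $f(x_s)\neq0$, then
\begin{equation}\label{extremal}
0<|f(x_1)+\cdots+f(x_s)|\leq|f(x_s)|.
\end{equation}
\end{lemma}

\begin{proof}
We work downwards from $s=r$. At each stage we have a flat $V_s$ of rank $s$ and a vector $p_s\in V_s$ that is \emph{generic}, meaning that it lies in no flat of rank $s-1$ inside $V_s$. To start, let $V_r$ be the span of $P$. There are only finitely many flats, so a generic $p_r$ exists.

Given $V_s$ and $p_s$ with $s\geq1$, let $x_s$ represent a point of $P\cap V_s$, chosen to be red if possible. Consider the flats $W\subset V_s$ of rank $s-1$ that do not contain $x_s$. There is at least one, because $x_s$ extends to a basis of $V_s$ consisting of points of $P$. For each such $W$ there is a unique number $c(W)$ with
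$$p_s-c(W)\,x_s\in W,$$
and $c(W)\neq0$ because $p_s$ is generic. Let $V_{s-1}$ be a choice of $W$ that maximises $|c(W)|$, and rescale $x_s$ so that $c(V_{s-1})=1$. We then have
\begin{equation}\label{cbound}
0<|c(W)|\leq1\qquad\text{for every such }W.
\end{equation}

Put $p_{s-1}=p_s-x_s$, which lies in $V_{s-1}$. If $s\geq2$, this vector is generic in $V_{s-1}$. Indeed, if it lay in a flat $U\subset V_{s-1}$ of rank $s-2$, then $p_s$ would lie in the span of $U$ and $x_s$, which is a flat of rank $s-1$. So the construction continues until $V_0=\{0\}$.

Since $x_s\in V_s\setminus V_{s-1}$, the vectors $x_1,\ldots,x_s$ form a basis of $V_s$. Since $p_0=0$, we have $p_s=x_1+\cdots+x_s$. If $f$ is as in the statement and has kernel $W$, then $c(W)=f(p_s)/f(x_s)$, so (\ref{extremal}) follows from (\ref{cbound}).

Finally, let $h$ be the largest index such that $V_h$ contains no red point. For each $s>h$ we chose $x_s$ to be red, which gives~(b).
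\end{proof}

\section{Large counterexamples}

Fix the basis given by Lemma~\ref{reduced}, and fix an index $j$. In this section we define $S_j$ and show that if it has more than three elements, then a fixed system of inequalities has a solution, however large $P$ and $r$ may be.

We decide for $s=j+1,\ldots,r$ in turn whether $s$ belongs to $S_j$. Let $G_s$ be the span of the vectors $x_i$ with $j<i<s$ and $i\notin S_j$. Put $s$ in $S_j$ if and only if some point of $P$ is represented by a vector of the form
\begin{equation}\label{witness}
y=x_s+m\,x_j+g,\qquad\text{where }m\in\C\setminus\{0\}\text{ and }g\in G_s.
\end{equation}
We call such a vector $y$ a \emph{witness} for $s$.

\begin{lemma}\label{hitting}
Every point of $P\setminus\{x_j\}$ whose first non-zero coordinate is the $j$th has a non-zero coordinate indexed by $S_j$.
\end{lemma}

\begin{proof}
Suppose $y$ is such a point and all its coordinates indexed by $S_j$ vanish. Let its last non-zero coordinate be the $s$th, so that $s\notin S_j$. We have $s>j$, since $y$ and $x_j$ are different points. After rescaling, $y$ has the form (\ref{witness}). Hence $s\in S_j$, a contradiction.
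\end{proof}

Let $s_1<\cdots<s_n$ be the elements of $S_j$, and for each $a$ choose a witness
$$y_a=x_{s_a}+m_a x_j+g_a.$$
The terms $g_a$ may be complicated, but they do not appear in the following constraints.

\begin{lemma}\label{constraints}
For each $t\leq n$ and each $I\subseteq\{1,\ldots,t-1\}$,
\begin{equation}\label{system}
0<\Bigl|\,1-m_t-\sum_{a\in I}m_a\Bigr|\leq|m_t|.
\end{equation}
\end{lemma}

\begin{proof}
Write $s=s_t$ and $J=I\cup\{t\}$. Let $N$ be the set of indices $i\leq s$ other than $j$ and the $s_a$ with $a\in J$. Define a linear functional $f$ on $V_s$ by
$$f(x_j)=1,\qquad f(x_{s_a})=-m_a\ \text{ for }a\in J,\qquad f(x_i)=0\ \text{ for }i\in N.$$

Let $a\in J$. The vector $g_a$ is a combination of basis vectors whose indices are less than $s_a$ and lie outside $S_j\cup\{j\}$. All these indices belong to $N$. So $y_a\in V_s$ and $f(y_a)=-m_a+m_a=0$.

Thus the kernel of $f$ contains the $s-1$ points $x_i$ for $i\in N$ and $y_a$ for $a\in J$. Together with $x_j$, these points span each $x_{s_a}=y_a-m_ax_j-g_a$ with $a\in J$, and hence all of $V_s$. They are therefore independent, and the kernel of $f$ is a flat.

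Since $f(x_s)=-m_t\neq0$, Lemma~\ref{reduced} applies. The sum in (\ref{extremal}) equals $1-\sum_{a\in J}m_a$, which gives (\ref{system}).
\end{proof}

So if $|S_j|\geq4$, then $m_1,m_2,m_3,m_4$ satisfy the fifteen constraints (\ref{system}) with $t\leq4$.

\section{Small counterexamples}

We now rule out this small system by a direct argument in the complex plane. Regard $\C$ as $\R^2$, with inner product $\ip{z}{w}=\re(z\overline{w})$.

\begin{proposition}\label{infeasible}
No complex numbers $m_1,m_2,m_3,m_4$ satisfy (\ref{system}) for all $t\leq4$ and all $I\subseteq\{1,\ldots,t-1\}$.
\end{proposition}

\begin{proof}
Suppose there is a solution. Let $t\leq4$ and $I\subseteq\{1,\ldots,t-1\}$, and put $z=1-\sum_{a\in I}m_a$. Then $z\neq0$. This is clear if $I$ is empty, and otherwise it follows from (\ref{system}) with $\max I$ in the role of $t$. Squaring the inequality $|z-m_t|\leq|m_t|$ gives
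\begin{equation}\label{linear}
2\ip{z}{m_t}\geq|z|^2>0.
\end{equation}
Put $u=1$ and $v=1-m_1-m_2$. We need only the following instances of~(\ref{linear}).
\begin{itemize}
\item $\re m_1\geq\frac12$ and $\re m_2\geq\frac12$ \ (take $t=1,2$ and $I=\emptyset$).
\item $2\ip{u}{m_3}\geq|u|^2>0$ and $2\ip{v}{m_3}\geq|v|^2>0$ \ (take $t=3$ and $I=\emptyset,\{1,2\}$).
\item Each of $u$, $v$, $u-m_3$ and $v-m_3$ has positive inner product with $m_4$ \ (take $t=4$ and $I=\emptyset,\{1,2\},\{3\},\{1,2,3\}$).
\end{itemize}

Let $\gamma=\ip{u}{v}$. The first item shows that $\gamma=1-\re m_1-\re m_2\leq0$, so $v$ is not a positive multiple of $u$. The second item shows that $v$ is neither zero nor a negative multiple of $u$. Hence $u$ and $v$ form a basis of $\R^2$, and
$$D=|u|^2|v|^2-\gamma^2>0.$$

Write $m_3=\alpha u+\beta v$ with $\alpha$ and $\beta$ real. Take inner products with $u$ and $v$ and solve for $\alpha$. Using $\gamma\leq0$ and the second item, we find
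$$\alpha D=|v|^2\ip{u}{m_3}-\gamma\ip{v}{m_3}\geq\tfrac12|u|^2|v|^2\geq\tfrac12D.$$
So $\alpha\geq\frac12$, and by symmetry $\beta\geq\frac12$. In particular $\alpha+\beta-1\geq0$.

On the other hand,
$$\alpha(u-m_3)+\beta(v-m_3)+(\alpha+\beta-1)(\alpha u+\beta v)=0.$$
The left hand side is a combination of $u-m_3$, $v-m_3$, $u$ and $v$ with non-negative coefficients, the first two of which are positive. By the third item, its inner product with $m_4$ is positive. This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{basisthm}]
Take the basis from Lemma~\ref{reduced}, which satisfies~(b). For each $j$, Lemma~\ref{constraints} and Proposition~\ref{infeasible} show that $|S_j|\leq3$. Lemma~\ref{hitting} then gives~(a).
\end{proof}

Theorems~\ref{mainthm} and~\ref{basisthm} and their corollaries hold over every field of characteristic zero, since the coordinates of a finite set of points generate a field that embeds in $\C$.

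Conjecture~\ref{GKconj} would follow from a basis with $|S_1|\leq2$. The constraints (\ref{system}) alone do not force this, because those with $t\leq3$ are satisfied by
$$m_1=\tfrac12,\qquad m_2=\tfrac12+i,\qquad m_3=1-i.$$
Closing the gap by this method would therefore need further constraints. One possible source is the choice of the points $x_s$ in Lemma~\ref{reduced}, which we have used only to control colours.

\end{document}
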